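\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Li}{\widetilde{\mathcal{L}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Sharp convergence of iterated Poincar\'e bounds]{Sharp convergence of the Stein-type iteration for one-dimensional Poincar\'e constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iterating the Chen--Wang formula gives decreasing upper bounds on the weighted Poincar\'e constant $C(p,w)$ of a density on the line. We prove that, from one explicit starting function, these bounds converge to $C(p,w)$ without any compactness assumption. The relative error after $n$ steps is $O((\log n/n)^{2/3})$ uniformly in $p$ and $w$, and this order is optimal, logarithm included. The same upper estimate shows that Chen's approximating procedure for Hardy constants converges. We also give Muckenhoupt-type quantities $B_n$ with $B_n\le C(p,w)\le 4^{1/(n+1)}B_n$, remove the compactness and kernel hypotheses from the ratio limit theorem of Germain and Swan, and characterize the pairs $(p,w)$ for which their nested intervals shrink to a point from every starting function.
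\end{abstract}
\maketitle

\section{Introduction and overview of main results}

Let $p$ be a probability density which is a.e.\ positive on an interval $]a,b[$, possibly unbounded. Let $w$ be an a.e.\ positive function such that $w$ and $pw$ are locally integrable. The weighted Poincar\'e constant $C(p,w)$ is the least $C$ such that
\[
\Var_p[h]\le C\,\E_p[|h'|^2w]
\]
for every weakly differentiable $h\in L^2(p)$ with $h'\in L^2(pw)$. It is seldom known exactly, and Muckenhoupt's criterion \cite{Muck} determines it only up to a fixed factor.

Better estimates come from the variational formula of Chen and Wang \cite{CW}, in which every monotone test function gives a bound. Chen \cite{Chen01,Chen10} observed that the output of such a formula can serve as the next test function. For Hardy inequalities, starting from the square root of the scale function, this produces decreasing upper bounds $\delta_n$ on the optimal constant. The general theorems on this procedure assert that the bounds are valid, monotone and within a factor $4$ of the constant; see \cite[Theorem 3]{CWZ} and \cite{Chen15,Chen17}. They do not identify the limit of $\delta_n$. To our knowledge, neither this limit nor a rate has been established in general.

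Germain and Swan \cite{GS} developed the iteration for $C(p,w)$ by means of Stein operators. Write $P$ for the distribution function of $p$, $\bar P=1-P$ and $K(x,y)=P(x\wedge y)\bar P(x\vee y)$. Their pseudo-inverse Sturm--Liouville operator is
\begin{equation}\label{eq:L}
\Li g(x)=\frac1{p(x)w(x)}\int_a^bK(x,y)g(y)\,dy .
\end{equation}
Throughout the paper we keep their two standing hypotheses:
\[
\text{(H1)}\quad C(p,w)<\infty,\qquad\qquad \text{(H2)}\quad L^2(pw)\subset L^1_{\rm loc}(]a,b[).
\]
By duality, (H2) means that $1/(pw)$ is locally integrable. For a.e.\ positive $g_0\in L^2(pw)$, they show in \cite[Theorem 2]{GS} that the intervals
\[
I_n(g_0)=\Big[\inf\frac{\Li^{n+1}g_0}{\Li^ng_0},\ \sup\frac{\Li^{n+1}g_0}{\Li^ng_0}\Big]
\]
are nested and contain $C(p,w)$. They also note that these intervals may all equal $[0,\infty[$. Their convergence result \cite[Theorem 4]{GS} states that the ratio tends to $C(p,w)$ at a point $x$, provided $\Li$ is compact and $K(x,\cdot)/(pw)\in L^2(pw)$. Compactness already fails for the exponential distribution. Moreover, pointwise convergence does not control the endpoints of $I_n(g_0)$, and it is the endpoints that give guaranteed bounds. We address both issues.

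\subsection{Overview of the main results}

Two sequences of bounds will be studied.

\medskip
\noindent\textbf{Definition 1.} {\it Let $g_*=\sqrt{P\bar P}/(pw)$. Let $K_1=K$ and $K_{n+1}(x,y)=\int_a^bK_n(x,\cdot)K(\cdot,y)/(pw)$. We set
\[
U_n=\sup_{]a,b[}\frac{\Li^{n+1}g_*}{\Li^ng_*}\quad(n\ge0),\qquad
B_n=\sup_{x\in]a,b[}\frac{K_{n+1}(x,x)}{K_n(x,x)}\quad(n\ge1).
\]}

The function $g_*$ is a two-sided version of Chen's starting function. It need not belong to $L^2(pw)$, but its iterates under \eqref{eq:L} are finite. Our principal result is the following (see Theorem \ref{thm:upper} for an explicit bound).

\medskip
\noindent\textbf{Theorem 1 (A universal rate).} {\it There is an absolute constant $c$ such that, for all $p$, $w$ and $n\ge2$,
\[
C(p,w)\le U_{n+1}\le U_n\le\Big(1+\Big(\frac{3\log n}{n}\Big)^{2/3}+\frac cn\Big)C(p,w).
\]}

Thus the number of iterations needed for a given relative accuracy is known in advance. By contrast, the rates in \cite{GS} are geometric but depend on the unknown ratio of the first two eigenvalues of $\Li$. The order in Theorem 1 is exact (see Theorem \ref{thm:lower}).

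\medskip
\noindent\textbf{Theorem 2 (Optimality).} {\it For every sufficiently large $n$ there is a smooth positive density $p$ on an interval such that, with $w=1$,
\[
U_n\ge\Big(1+10^{-5}\Big(\frac{\log n}{n}\Big)^{2/3}\Big)C(p,1).
\]}

The density depends on $n$, and we do not determine the best constant in front of $(\log n/n)^{2/3}$. A faster rate is available if the starting function may depend on the point at which the ratio is evaluated. This is what $B_n$ does (see Theorem \ref{thm:diag}).

\medskip
\noindent\textbf{Theorem 3 (A sequence of Muckenhoupt-type criteria).} {\it For all $n\ge1$,
\[
B_n\le B_{n+1}\le C(p,w)\le4^{1/(n+1)}B_n .
\]}

The factor $2$ at $n=1$ and the order $1/n$ of the error are both optimal (Example \ref{ex:logistic}). Corollary \ref{cor:chen} gives the consequences for Hardy inequalities, for diffusions and birth--death chains alike. Chen's bounds $\delta_n$ converge to the optimal constant, and his first upper and lower bounds satisfy $\delta_1\le2\delta_1'$. This last inequality appears in a theorem labelled informal in \cite{Chen17}, and its $L^p$--$L^q$ analogue is recorded without proof in \cite{Chen15}.

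We then turn to arbitrary starting functions. Both additional hypotheses of \cite[Theorem 4]{GS} can be dropped (see Theorem \ref{thm:ratio}).

\medskip
\noindent\textbf{Theorem 4 (Ratio limits without compactness).} {\it For every nonzero $g_0\ge0$ in $L^2(pw)$, the ratio $\Li^{n+1}g_0/\Li^ng_0$ tends to $C(p,w)$ locally uniformly on $]a,b[$.}

\medskip
Here and below, the factor $1/(pw)$ is cancelled, so that the ratios are continuous for $n\ge1$. Whether the convergence is uniform is decided by an integral test (see Theorem \ref{thm:test}).

\medskip
\noindent\textbf{Theorem 5 (When the nested intervals shrink).} {\it The upper endpoint of $I_n(g_0)$ tends to $C(p,w)$ for every positive $g_0\in L^2(pw)$ if and only if
\begin{equation}\label{eq:T1}
\int_a^b\frac{P\bar P}{pw}<\infty .
\end{equation}
One has $\bigcap_nI_n(g_0)=\{C(p,w)\}$ for every positive $g_0\in L^2(pw)$ if and only if
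\begin{equation}\label{eq:T2}
\int_a^b\frac{(P\bar P)^{1-\delta}}{pw}<\infty\quad\text{for some }\delta>0 .
\end{equation}}

Condition \eqref{eq:T1} is familiar as the criterion for strong ergodicity of the associated diffusion; see \cite{Mao}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} reduces $\Li$ to the kernel $e^{-|s-t|}$ and describes its resolvent. The theorems are proved in Section \ref{sec:main} and illustrated in Section \ref{sec:ex}. The two appendices contain the proofs for Sections \ref{sec:prelim} and \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

The material of this section is classical in substance. Since we need it for general measures, proofs are supplied in Appendix \ref{app:A}.

\subsection{A normal form for the operator}
For a nonzero Radon measure $m$ on $\R$, set
\[
Sf(s)=\int e^{-|s-t|}f(t)\,m(dt),\qquad e_s=e^{-|\cdot-s|},
\]
and let $C(m)$ be the norm of $S$ on $L^2(m)$. When it is finite, put $v_n=S^n1$, $q_n(s,t)=S^ne_s(t)=q_n(t,s)$ and
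\[
U_n(m)=\sup_\R\frac{v_{n+1}}{v_n},\qquad B_n(m)=\sup_{s\in\R}\frac{q_n(s,s)}{q_{n-1}(s,s)} .
\]
The functions $v_n$ are bounded, by Lemma \ref{lem:G}(i) below.

\begin{lemma}\label{lem:normal}
Let $\ell=\frac12\log(P/\bar P)$ and let $m$ be the image under $\ell$ of the measure $P\bar P/(pw)\,dx$. Then $f\mapsto g_*\,(f\circ\ell)$ is unitary from $L^2(m)$ onto $L^2(pw)$, and $\Li(g_*\,(f\circ\ell))=g_*\,((Sf)\circ\ell)$ for all $f\ge0$. Moreover
\[
C(p,w)=C(m),\qquad U_n=U_n(m),\qquad B_n=B_n(m).
\]
Every $m$ with a smooth positive density and $C(m)<\infty$ arises in this way from a smooth positive $p$ and $w=1$.
\end{lemma}

The triangle inequality gives
\begin{equation}\label{eq:lip}
Sf(t)\le e^{|s-t|}Sf(s)\qquad(f\ge0).
\end{equation}
We shall also use Schur's test: if $0<f<\infty$ and $Sf\le\lambda f$ hold $m$-a.e., then $C(m)\le\lambda$. Since $S$ preserves inequalities, it follows that
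\begin{equation}\label{eq:mono}
C(m)\le U_{n+1}(m)\le U_n(m).
\end{equation}

Let $\HH$ be the Sobolev space $H^1(\R)$ with $\langle f,g\rangle=\frac12\int(f'\bar g'+f\bar g)$ and norm $\|\cdot\|$. Then $\langle f,e_s\rangle=f(s)$ and $\|e_s\|=1$, so $|f|\le\|f\|$ pointwise. The map $S:L^2(m)\to\HH$ is the adjoint of the restriction map $\HH\to L^2(m)$. Consequently
\begin{equation}\label{eq:var}
C(m)=\sup_{\|f\|=1}\int|f|^2dm,
\end{equation}
and $S$ acts on $\HH$ as a nonnegative self-adjoint operator of norm $C(m)$, with $\langle Sf,g\rangle=\int f\bar g\,dm$. For $n\ge1$, $S^ne_s$ is the integral of the unit vectors $e_t$ against $q_{n-1}(s,t)m(dt)$, a measure of mass $v_n(s)$. Since $\int e_t=2$, we obtain
\begin{equation}\label{eq:L1}
\|S^ne_s\|\le v_n(s)=\frac12\int_\R q_n(s,t)\,dt .
\end{equation}

\subsection{The resolvent kernel}
Multiplying $m$ by a constant multiplies $C(m)$, $U_n(m)$ and $B_n(m)$ by that constant. In this subsection we assume $C(m)=1$. For $z\in\Omega=\mathbb C\setminus[1,\infty[$, define
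\[
G_z(s,t)=\big((1-zS)^{-1}e_s\big)(t).
\]
This function is jointly continuous and holomorphic in $z$. It equals $\sum_kq_k(s,t)z^k$ for $|z|<1$, so it is symmetric in $(s,t)$. If $\sigma_s$ denotes the spectral measure of $S$ at $e_s$, a probability measure on $[0,1]$, then
\begin{equation}\label{eq:spec}
q_k(s,s)=\int\kappa^k\sigma_s(d\kappa),\qquad G_z(s,s)=\int\frac{\sigma_s(d\kappa)}{1-z\kappa}.
\end{equation}

\begin{lemma}\label{lem:G}
Assume that $C(m)=1$.
\begin{enumerate}
\item[(i)] For $0<r<1$, $\ \sum_kr^kv_k(s)=\frac12\int G_r(s,t)\,dt\le3(1-r)^{-3/2}$.
\item[(ii)] If $y$ lies between $s$ and $t$, then $G_z(s,t)G_z(y,y)=G_z(s,y)G_z(y,t)$.
\item[(iii)] For all $s,t$ there is a finite positive measure $\nu$ on $[0,1]$ such that
\[
G_z(s,t)=\exp\Big(-|s-t|+\int\frac{z}{1-\kappa z}\,\nu(d\kappa)\Big),\qquad z\in\Omega .
\]
\end{enumerate}
\end{lemma}

Part (i) is proved by the method of Combes and Thomas \cite{CT}. Part (iii) is a form of the known structure of diffusion hitting times; compare \cite{Kent}.

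\section{Statements and proofs of the main results}\label{sec:main}

In this section $m$ is a nonzero Radon measure with $C(m)<\infty$. Theorems 1 to 5 follow from the statements below through Lemma \ref{lem:normal}.

\subsection{A universal rate for the upper bounds}

By \eqref{eq:L1}, we have to compare $q_{n+1}(s,t)$ with $q_n(s,t)$. We fix $r$ slightly below $1$ and distinguish two cases, according to the sign of the derivative of $z^{-n}G_z(s,t)$ at $z=r$. If it is negative, then $rq_{n+1}\le q_n$. Otherwise $q_{n+1}(s,t)$ is negligible compared with $v_n(s)$.

The first case is treated by integrating along a curve of steepest descent. The same kind of curve, with the same polar parametrization, is used in the study of free multiplicative convolution \cite{HZ}.

\begin{lemma}\label{lem:coef}
Let $\nu$ be a finite positive measure on $[0,1]$, let $\Lambda(z)=\int z(1-\kappa z)^{-1}\nu(d\kappa)$, and write $e^{\Lambda(z)}=\sum_kb_kz^k$. If $n\ge1$, $0<r<1$ and $r\Lambda'(r)<n$, then $rb_{n+1}\le b_n$.
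\end{lemma}

\begin{proof}
The numbers $b_k$ and $\Lambda'(r)$ are weakly continuous in $\nu$. So we may assume that $\nu$ has a polynomial density $\dot\nu$ which is positive on $[0,1]$. Put
\[
\Theta(\zeta)=n\log\zeta+\int\frac{\nu(d\kappa)}{\zeta-\kappa},\qquad W(\zeta)=e^{\Theta(\zeta)}=\zeta^ne^{\Lambda(1/\zeta)} .
\]
The function $W$ is holomorphic off $[0,1]$. The integral equals $\dot\nu(\zeta)\log\frac{\zeta}{\zeta-1}$ plus a polynomial, so $W(\zeta)\to0$ as $\zeta\to0$. For a contour surrounding $[0,1]$,
\begin{equation}\label{eq:cauchy}
b_n-rb_{n+1}=\frac1{2\pi i}\oint W(\zeta)\Big(\frac1\zeta-r\Big)d\zeta .
\end{equation}

For $R>0$ and $0<\theta<\pi$ we have $\im\Theta(Re^{i\theta})=\theta(n-D(R,\theta))$, where
\[
D(R,\theta)=\frac{\sin\theta}{\theta}\int\frac{R\,\nu(d\kappa)}{R^2+\kappa^2-2R\kappa\cos\theta}.
\]
Clearly $\partial_\theta D<0$ and $D(R,\pi)=0$. The limit $D(R,0+)$ is infinite for $R\le1$, and it decreases strictly from $\infty$ to $0$ on $]1,\infty[$. Let $R_0>1$ be the point where it equals $n$. Since $D(1/r,0+)=r\Lambda'(r)<n$, we have $rR_0<1$.

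For $0<R<R_0$ there is a unique $\theta(R)\in\,]0,\pi[$ with $D(R,\theta(R))=n$. It is smooth in $R$ and tends to $0$ as $R\uparrow R_0$. Along the curve $\zeta(R)=Re^{i\theta(R)}$ the function $\Theta$ is real, and $A=\zeta\Theta'(\zeta)$ satisfies
\[
\re A=\partial_\theta\im\Theta=-\theta\,\partial_\theta D>0 .
\]
The number $R\frac d{dR}\Theta(\zeta(R))=A(1+iR\theta'(R))$ is real, so it equals $|A|^2/\re A>0$. Hence $W(\zeta(R))$ is positive and increasing in $R$.

Take $0<R_2<1<R_1<R_0$. In \eqref{eq:cauchy} use the contour, symmetric about the real axis, whose upper half consists of the circular arc from $R_1$ to $\zeta(R_1)$, the curve from $\zeta(R_1)$ to $\zeta(R_2)$, and the circular arc from $\zeta(R_2)$ to $-R_2$. The contributions of the arcs vanish as $R_1\uparrow R_0$ and $R_2\downarrow0$. On the curve, let
\[
\psi(R)=\im(\log\zeta-r\zeta)=\theta(R)-rR\sin\theta(R)\in[0,\theta(R)].
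\]
The curve and its reflection contribute
\[
-\frac1\pi\int_{R_2}^{R_1}W\,d\psi=\frac1\pi\int_{R_2}^{R_1}\psi\,dW-\frac1\pi\big[W\psi\big]_{R_2}^{R_1}.
\]
The last integral is nonnegative and the boundary terms tend to $0$.
\end{proof}

The second case uses the absence of zeros of $G_z$. The argument is related in spirit to the complex-analytic proofs of heat kernel bounds in \cite{CS}. For $n\ge2$, set
\begin{equation}\label{eq:tau}
\tau=\frac1n+\Big(\frac{24\log n}{n}\Big)^{1/3},\qquad r=\frac1{\cosh^2(\tau/2)} .
\end{equation}

\begin{lemma}\label{lem:small}
Assume that $C(m)=1$ and $r\,\partial_r\log G_r(s,t)\ge n$. Then $r^{-n}G_r(s,t)\le18n^{-2}v_n(s)$.
\end{lemma}

\begin{proof}
Write $Q=r^{-n}G_r(s,t)$. The map $z(u)=4u/(1+u)^2$ sends the unit disc onto $\Omega$, and it sends $u_0=e^{-\tau}$ to $r$. Let $u_1=e^{-1/n}>u_0$. On the circle $|u|=u_1$ we have $|z|\ge z(u_1)\ge r$. For $\kappa\in[0,1]$, both roots of $(1+u)^2-4\kappa u$ have modulus one, so on the same circle
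\[
|1-\kappa z|\ge\frac{(1-u_1)^2}{4}\ge\frac1{16n^2}.
\]
Now use the decomposition
\[
z^{-n}G_z(s,t)=\sum_{k<n}q_k(s,t)z^{k-n}+\big\langle(1-zS)^{-1}S^ne_s,e_t\big\rangle .
\]
Together with \eqref{eq:L1}, it shows that $|z^{-n}G_z(s,t)|\le M:=Q+16n^2v_n(s)$ when $|u|=u_1$.

By Lemma \ref{lem:G}(iii), the function
\[
f(u)=u^nz(u)^{-n}G_{z(u)}(s,t)=4^{-n}(1+u)^{2n}G_{z(u)}(s,t)
\]
is holomorphic and has no zero in the unit disc. Hence $h=\log(Mu_1^n/|f|)$ is harmonic, and it is nonnegative on $|u|\le u_1$ by the maximum principle. The hypothesis and $z'(u_0)>0$ give $(\log f)'(u_0)\ge n/u_0$. Harnack's gradient inequality then yields
\[
\frac n{u_0}\le|\nabla h(u_0)|\le\frac{2u_1}{u_1^2-u_0^2}\,h(u_0).
\]
With $\tau_0=\tau-1/n$, this reads $h(u_0)\ge n\sinh\tau_0$. Therefore
\[
Q=Me^{n\tau_0-h(u_0)}\le Me^{-n\tau_0^3/6}=n^{-4}\big(Q+16n^2v_n(s)\big).
\]
Since $n^{-4}\le1/16$, the claim follows.
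\end{proof}

\begin{theorem}\label{thm:upper}
For $n\ge2$ and $\tau$ as in \eqref{eq:tau},
\[
1\le\frac{U_n(m)}{C(m)}\le\cosh^2\frac\tau2\,\Big(1+\frac{108}{n^2}\coth^3\frac\tau2\Big)=1+\Big(\frac{3\log n}{n}\Big)^{2/3}+O\Big(\frac1n\Big).
\]
\end{theorem}

\begin{proof}
The first inequality is \eqref{eq:mono}. Assume $C(m)=1$, fix $s$, and consider the closed set
\[
Y=\{t:\ r\,\partial_r\log G_r(s,t)\ge n\}.
\]
For $t\notin Y$, Lemmas \ref{lem:G}(iii) and \ref{lem:coef} give $rq_{n+1}(s,t)\le q_n(s,t)$.

If $Y\cap[s,\infty[$ is not empty, let $y$ be its least element. For $t\ge y$, Lemma \ref{lem:G}(ii), the bound $G_r(y,y)\ge1$ and Lemma \ref{lem:small} give
\[
rq_{n+1}(s,t)\le r^{-n}G_r(s,t)\le r^{-n}G_r(s,y)G_r(y,t)\le18n^{-2}v_n(s)G_r(y,t).
\]
The same argument applies to the left of $s$. Integrating in $t$, and using \eqref{eq:L1} and Lemma \ref{lem:G}(i), we get
\[
rv_{n+1}(s)\le v_n(s)\big(1+108n^{-2}(1-r)^{-3/2}\big).
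\]
As $1-r=\tanh^2(\tau/2)$, this is the stated bound. The expansion follows from $\tau^4=O(1/n)$ and $\coth^3(\tau/2)=O(n)$.
\end{proof}

\subsection{Optimality of the rate}

\begin{theorem}\label{thm:lower}
For all large $n$ there is a measure $m$ with a smooth positive density such that $C(m)<\infty$ and $U_n(m)\ge(1+10^{-5}(\log n/n)^{2/3})\,C(m)$.
\end{theorem}

The measure is built from weakly coupled parts. On the negative half-line, a chain of atoms makes the iterates grow faster than $C(m)^k$ for a short time. On the positive half-line, a slowly decaying density transmits this growth to a distant point with a delay of about $n$ steps.

\begin{proof}
All inequalities below are for large $n$. Put
\[
\eta=\Big(\frac{6\log n}{n}\Big)^{1/3},\qquad\lambda=1-\eta^2,\qquad\varepsilon=10^{-5}\eta^2 ,
\]
and define the integer $N$ by $90^{N-1}\le\varepsilon^{-1/4}<90^N$. Choose $0>y_1>\dots>y_N>y_*$ with $e^{y_i}=\varepsilon^{i+1}$ and $e^{y_*-y_N}=\varepsilon^{3/4}$. Let $m=m_0+m_1+m_2$, where
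\[
m_0=\tfrac\lambda2e^{-s/n}1_{\{s\ge0\}}ds,\qquad m_1=\sum_{i=1}^N\delta_{y_i},\qquad m_2=\tfrac12\delta_{y_*}+\tfrac121_{\{s\le y_*\}}ds ,
\]
and write $S=S_0+S_1+S_2$ accordingly. Note that $S_01\le\lambda$. For $u\le0$ and $0\le\beta<1$, direct integration gives
\begin{equation}\label{eq:S2}
S_2\big(e^{\beta(\cdot-y_*)}\big)(y_*+u)=\frac{e^{\beta u}}{1-\beta^2}-\frac{\beta e^u}{2(1-\beta)} .
\end{equation}
In particular $S_21=1$ on $]-\infty,y_*]$. We shall prove
\begin{equation}\label{eq:goal}
C(m)\le1+10\varepsilon,\qquad U_n(m)>1+11\varepsilon,
\end{equation}
and then regularize $m$.

\smallskip
\emph{Step 1: supersolutions.} For $1\le\alpha\le90$, define $\psi_\alpha\ge1$ on the support of $m$ by
\[
\psi_\alpha=1\text{ on }[0,\infty[,\quad\ \psi_\alpha(y_i)=\varepsilon^{-1/4}\alpha^{i-N},\quad\ \psi_\alpha(y_*+u)=1+6e^{\sqrt\varepsilon u}\ \ (u\le0).
\]
On $[0,\infty[$ we have $S\psi_\alpha\le\lambda+\varepsilon^2(2\varepsilon^{-1/4}+7)\le1$. At $y_i$, the three parts of $m$ give
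\[
\frac{S\psi_\alpha(y_i)}{\psi_\alpha(y_i)}\le\varepsilon^2+\Big(1+\frac\varepsilon{1-\varepsilon}+\frac{\alpha\varepsilon}{1-\alpha\varepsilon}\Big)+7\varepsilon .
\]
At $y_*+u$ we have $(S_0+S_1)\psi_\alpha\le3\sqrt\varepsilon e^u$, while \eqref{eq:S2} gives $S_2\psi_\alpha\le\psi_\alpha/(1-\varepsilon)-3\sqrt\varepsilon e^u$. Hence, on the support of $m$,
\begin{equation}\label{eq:super}
S\psi_\alpha\le(1+(\alpha+9)\varepsilon)\psi_\alpha,\qquad v_k\le(1+(\alpha+9)\varepsilon)^k\psi_\alpha .
\end{equation}
Schur's test with $\alpha=1$ proves the first half of \eqref{eq:goal}.

\smallskip
\emph{Step 2: the negative half-line.} Let $z_1=(1+12\varepsilon)^{-1}$ and $z_2=(1+100\varepsilon)^{-1}$. For $0<z\le z_1$, the function $V_z=\sum_kz^{k+1}v_k$ is bounded on the support of $m$ and satisfies $V_z/z=1+SV_z$. Put
\[
\Xi(z)=\int e^tV_z(t)\,(m_1+m_2)(dt).
\]
By \eqref{eq:super}, $V_{z_2}\le\psi_{90}/\varepsilon$. Since $\psi_{90}(y_1)<90$, it follows that
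\begin{equation}\label{eq:Xi2}
\Xi(z_2)\le\varepsilon\,S\psi_{90}(y_1)\le180\varepsilon .
\end{equation}
On $]-\infty,y_*]$ we have $v_k\ge1$, hence $V_{z_1}\ge1/(12\varepsilon)$. The equation for $V_{z_1}$ at the atoms then gives
\[
12\varepsilon V_{z_1}(y_N)\ge\frac{\varepsilon^{3/4}}{12\varepsilon},\qquad 12\varepsilon V_{z_1}(y_i)\ge\varepsilon V_{z_1}(y_{i+1})\quad(i<N).
\]
Now $N\sim\log n/(6\log90)$ and $\log7/(6\log90)>1/15$. Therefore
\begin{equation}\label{eq:Xi1}
\Xi(z_1)\ge\varepsilon^2V_{z_1}(y_1)\ge\frac{\varepsilon}{144}\,\varepsilon^{-1/4}12^{1-N}\ge\frac{\varepsilon}{144}\,7^{N-1}\ge\varepsilon n^{1/15}.
\end{equation}

\smallskip
\emph{Step 3: the positive half-line.} Let $j(z)=J_{2n}(2n\sqrt{\lambda z})$, where $J_{2n}$ is the Bessel function of the first kind. We use two classical facts \cite[\S15.3 and \S8.7]{Watson}. First, $J_{2n}>0$ on $]0,2n]$. Second, Kapteyn's inequality gives
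\begin{equation}\label{eq:kap}
j(1)=J_{2n}\big(2n\sqrt{1-\eta^2}\big)\le e^{2n(\eta-\operatorname{artanh}\eta)}\le e^{-2n\eta^3/3}=n^{-4}.
\end{equation}
Fix $z\in[z_2,1]$. By Bessel's equation, $\phi(s)=j(ze^{-s/n})$ solves $\phi''=(1-\lambda ze^{-s/n})\phi$ on $[0,\infty[$. It is positive and convex and tends to $0$, so $\omega=-\phi'/\phi\ge0$. On $[0,n\eta^2]$,
\[
\omega'=\omega^2-(1-\lambda ze^{-s/n})\ge\omega^2-3\eta^2 .
\]
If $\omega(0)>3\eta$, then $\omega'\ge\frac23\omega^2$ on this interval, and $\omega$ blows up before $1/(2\eta)<n\eta^2$. This is impossible, so $0\le zj'(z)/j(z)=n\omega(0)\le3n\eta$. Together with \eqref{eq:kap}, this gives
\begin{equation}\label{eq:j}
j(z_1)\le n^{-4},\qquad j(z_1)\le e^{300n\eta\varepsilon}j(z_2)\le n^{1/50}j(z_2).
\end{equation}

Let $\Phi_z$ be the unique bounded solution of $\Phi_z=e_0+zS_0\Phi_z$ on $[0,\infty[$. The bounded function $\phi-zS_0\phi$ is annihilated by $1-\partial_s^2$, so it is a multiple of $e^{-s}$. The identity $(S_0\phi)'(0)=S_0\phi(0)$ determines the multiple, and we find
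\[
\Phi_z=\frac{2\phi}{(1+\omega(0))j(z)} .
\]
Let $s_0=n\log n$ and $\gamma=(n\lambda)^n/(2n)!$. The power series of $\phi(s_0)=J_{2n}(2\sqrt{n\lambda z})$ is alternating, its first term is $\gamma z^n$, and each term is less than half the preceding one in modulus. Thus
\begin{equation}\label{eq:Phi}
\frac{\gamma}{2j(z)}\le z^{-n}\Phi_z(s_0)\le\frac{2\gamma}{j(z)} .
\end{equation}

For $1\le k<n$, extending the integral to $\R$ gives $S_0(e^{-(k-1)\cdot/n})\le\lambda(1-k^2/n^2)^{-1}e^{-k\cdot/n}$. Since $\prod_{k=1}^{n-1}(1-k^2/n^2)=(2n)!/(2n^{2n})$, we get $S_0^{n-1}1(s_0)\le2n\gamma/\lambda$. Using $S_01\le\lambda$ for the remaining factors, we conclude that
\begin{equation}\label{eq:tail}
\sum_{k\ge n}S_0^k1(s_0)\le\frac{2n\gamma}{\eta^2}\le n^2\gamma .
\end{equation}

\smallskip
\emph{Step 4: the lower bound on $U_n(m)$.} On $[0,\infty[$ we have $V_z/z=1+S_0V_z+\Xi(z)e_0$. Hence the nonnegative numbers $d_k=v_k(s_0)-S_0^k1(s_0)$ satisfy
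\[
F(z):=\sum_{k\ge0}d_kz^{k-n}=\Xi(z)\,z^{-n}\Phi_z(s_0),\qquad z\in\{z_1,z_2\}.
\]
By \eqref{eq:Xi2}, \eqref{eq:Xi1}, \eqref{eq:j} and \eqref{eq:Phi},
\begin{equation}\label{eq:F}
F(z_1)\ge\frac{n^{1/15}}2\,\frac{\gamma\varepsilon}{j(z_1)},\qquad F(z_2)+n^2\gamma\le361n^{1/50}\frac{\gamma\varepsilon}{j(z_1)} .
\end{equation}
Suppose that $U_n(m)\le\mu:=1+11\varepsilon$, and let $A(z)=\sum_{k\ge n}v_k(s_0)z^{k-n}$. By \eqref{eq:mono}, $\mu^{-k}v_k(s_0)$ is nonincreasing for $k\ge n$. So all nonconstant Taylor coefficients of $(1-\mu z)A(z)$ are nonpositive. As $1-\mu z_1=\varepsilon z_1$ and $1-\mu z_2=89\varepsilon z_2$, this gives $A(z_1)\le89A(z_2)$.

By \eqref{eq:tail}, $A(z_2)\le F(z_2)+n^2\gamma$. Also $A(z_1)\ge F(z_1)-F(z_2)$, because $z_1^{k-n}\le z_2^{k-n}$ for $k<n$. Thus $F(z_1)\le90(F(z_2)+n^2\gamma)$, which contradicts \eqref{eq:F}. This proves \eqref{eq:goal}.

\smallskip
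\emph{Step 5: regularization.} Let $Z$ be a standard Gaussian variable. For $h>0$, let $m^{(h)}$ be the convolution of $m$ with the law of $hZ$, and let $S_{(h)}$ be the associated operator. This measure has a smooth positive density. By \eqref{eq:var} and translation invariance, $C(m^{(h)})\le C(m)$. Moreover
\[
S_{(h)}f(s)=\E\big[S(f(\cdot+hZ))(s-hZ)\big].
\]
So the $S_{(h)}$ are uniformly bounded for the supremum norm, and $S_{(h)}f\to Sf$ uniformly as $h\to0$ when $f$ is bounded and Lipschitz. Each $v_k$ is such a function by \eqref{eq:lip}, so $S_{(h)}^k1\to v_k$ uniformly, by induction on $k$. Hence \eqref{eq:goal} holds for $m^{(h)}$ when $h$ is small. Finally,
\[
\frac{1+11\varepsilon}{1+10\varepsilon}\ge1+\frac\varepsilon2\ge1+10^{-5}\Big(\frac{\log n}n\Big)^{2/3}.\qedhere
\]
\end{proof}

\subsection{Muckenhoupt-type criteria}

\begin{theorem}\label{thm:diag}
For $n\ge1$ we have $B_n(m)\le B_{n+1}(m)\le C(m)\le4^{1/(n+1)}B_n(m)$. Moreover $U_0(m)\le2B_1(m)$.
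\end{theorem}

\begin{proof}
Assume $C(m)=1$. The first two inequalities follow from \eqref{eq:spec} and the Cauchy--Schwarz inequality. The Fourier transforms of $e_0$ and $e_0^2$ are $2/(1+\xi^2)$ and $4/(4+\xi^2)$. Hence $2e_0^2-e_0$ is positive definite, and
\[
e_0=\tfrac12e_0^2+\tfrac34\,e_0*e_0^2 .
\]
Since $U_0(m)=\sup e_0*m$ and $B_1(m)=\sup e_0^2*m$, this identity gives $U_0(m)\le2B_1(m)$.

Let $\theta=4^{-1/(n+1)}$, $z=2-1/\theta\in[0,1[$ and $d(s)=G_z(s,s)$. The kernel $\Gamma(s,t)=G_z(s,t)/\sqrt{d(s)d(t)}$ takes values in $]0,1]$. By Lemma \ref{lem:G}(ii), $\Gamma(s,t)=\Gamma(s,y)\Gamma(y,t)$ for $s\le y\le t$. Thus $\Gamma(s,t)=e^{-|\chi(s)-\chi(t)|}$ for a nondecreasing function $\chi$, and $2\Gamma^2-\Gamma$ is a positive definite kernel. For bounded $f\ge0$ with compact support, integrating against $m\otimes m$, we obtain
\[
\iint G_z(s,t)f(s)f(t)\le2\iint\Gamma(s,t)^2\sqrt{d(s)d(t)}f(s)f(t)\le2\iint\frac{G_z(s,t)^2}{d(s)}f(s)^2 .
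\]
The last step uses $2\sqrt{d(s)d(t)}f(s)f(t)\le d(t)f(s)^2+d(s)f(t)^2$. On $L^2(m)$, $G_z$ is the kernel of $S(1-zS)^{-1}$, whose norm is $1/(1-z)$. Therefore
\[
\frac1{2(1-z)}\le\sup_s\frac{\int G_z(s,t)^2m(dt)}{d(s)}=\sup_s\frac{\int\kappa(1-z\kappa)^{-2}\sigma_s(d\kappa)}{\int(1-z\kappa)^{-1}\sigma_s(d\kappa)} .
\]
Let $\sigma$ be a weak limit point of the measures $\sigma_s$ along a maximizing sequence. Since $2(1-z)\kappa-(1-z\kappa)=(\kappa-\theta)/\theta$, we get
\begin{equation}\label{eq:sign}
\int\frac{\kappa-\theta}{(1-z\kappa)^2}\,\sigma(d\kappa)\ge0 .
\end{equation}
In particular $\sigma([\theta,1])>0$.

The function $\psi(\kappa)=\kappa^{n-1}(1-z\kappa)^2$ is log-concave, and $\psi(\theta)=4\theta^{n+1}(1-z)^2=\psi(1)$. Hence $(\kappa-\theta)\psi(\kappa)\ge(\kappa-\theta)\psi(\theta)$ on $[0,1]$. With \eqref{eq:sign}, this gives
\[
\int\kappa^nd\sigma\ge\theta\int\kappa^{n-1}d\sigma>0 .
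\]
By \eqref{eq:spec} and weak convergence, $B_n(m)\ge\theta$.
\end{proof}

We now apply these results to Hardy inequalities. Let $\mu$ be a nonzero $\sigma$-finite measure on an interval or a set of integers, and let $\varphi>0$ be strictly monotone. Let $A$ be the norm on $L^2(\mu)$ of
\[
\mathcal Gf(x)=\int(\varphi(x)\wedge\varphi(y))f(y)\,\mu(dy).
\]
Suppose that $\mu$ is the speed measure of a diffusion or birth--death chain with one absorbing and one reflecting end, and that $\varphi$ is the scale function vanishing at the absorbing end. Then $\mathcal G$ is the Green operator, and $A$ is the optimal Hardy constant, denoted by $\lambda_0^{-1}$ in \cite{Chen10,CWZ}. Chen's bounds are
\[
\delta_n=\sup\frac{\mathcal G^n\sqrt\varphi}{\mathcal G^{n-1}\sqrt\varphi},\qquad\delta_1'=\sup_x\frac1{\varphi(x)}\int(\varphi(x)\wedge\varphi)^2d\mu .
\]

\begin{corollary}\label{cor:chen}
If $A<\infty$, then $\delta_1\le2\delta_1'$ and, with the constant $c$ of Theorem 1,
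\[
A\le\delta_{n+1}\le\Big(1+\Big(\frac{3\log n}n\Big)^{2/3}+\frac cn\Big)A\qquad(n\ge2).
\]
\end{corollary}

\begin{proof}
Let $\ell=\frac12\log\varphi$ and let $m$ be the image of $\varphi\mu$ under $\ell$. The unitary map $f\mapsto\sqrt\varphi\,(f\circ\ell)$ intertwines $S$ and $\mathcal G$, so $C(m)=A$. Testing on indicator functions shows that $m$ is Radon. We have $\delta_{n+1}\le U_n(m)$, and $A\le\delta_{n+1}$ by Schur's test.

Next, $\delta_1'=\sup(e_0^2*m)\circ\ell$. The function $e_0^2*m$ is continuous and bounded, and it is convex on each component of the complement of the support of $m$. So its supremum can be computed on that support, and $\delta_1'=B_1(m)$. Now apply Theorems \ref{thm:upper} and \ref{thm:diag}.
\end{proof}

\subsection{Arbitrary starting functions}

For nonzero $f\ge0$ in $L^2(m)$, write $f_n=S^nf$ and $\rho_n=f_{n+1}/f_n$. For $n\ge1$, the function $f_n$ is positive and belongs to $\HH$. The next proof adapts the large deviation argument behind the ratio limit theorem of Kingman and Orey \cite{KO}. For related results on diffusion semigroups, see \cite{KS}.

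\begin{theorem}\label{thm:ratio}
The functions $\rho_n$ converge to $C(m)$ locally uniformly on $\R$.
\end{theorem}

\begin{proof}
Assume $C(m)=1$. The operator $T=2S(1+S)^{-1}$ is a contraction of $\HH$. It preserves positivity, because $Tg(s)=2\int G_{-1}(s,t)g(t)m(dt)$ and $G_{-1}>0$ by Lemma \ref{lem:G}(iii). Hence $0\le T^kf_1\le\|f_1\|$ pointwise.

From $S=\sum_{k\ge1}2^{-k}T^k$ we get $S^n=\sum_{k\ge n}\pi_n(k)T^k$, where $\pi_n(k)=\binom{k-1}{n-1}2^{-k}$. This is the law of a sum of $n$ independent geometric variables of mean $2$. Since $\pi_{n+1}(k)=(k/n-1)\pi_n(k)$,
\[
f_{n+2}-f_{n+1}=\sum_k\Big(\frac kn-2\Big)\pi_n(k)\,T^kf_1 .
\]
Fix $\delta>0$ and split the sum according to whether $|k/n-2|\le\delta$. By Chernoff's bound there is $\kappa_1\in\,]0,1[$ such that, uniformly on $\R$,
\[
|f_{n+2}-f_{n+1}|\le\delta f_{n+1}+O(\kappa_1^n).
\]
Take $\kappa_2\in\,]\kappa_1,1[$. The vectors $e_y$ span a dense subspace of $\HH$ and $S$ has norm one, so $\sigma_y(]\kappa_2,1])>0$ for some $y$. By \eqref{eq:lip}, $f_1\ge f_1(y)e_y$ and
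\[
f_{n+1}(s)\ge e^{-|s-y|}f_{n+1}(y)\ge e^{-|s-y|}f_1(y)\,\sigma_y(]\kappa_2,1])\,\kappa_2^n .
\]
Thus $|\rho_{n+1}-1|\le\delta+o(1)$ uniformly on compact sets, and $\delta$ is arbitrary.
\end{proof}

Since $P\bar P=1/(4\cosh^2\ell)$, conditions \eqref{eq:T1} and \eqref{eq:T2} are the conditions on $m$ in the next statement.

\begin{theorem}\label{thm:test}
\begin{enumerate}
\item[(i)] If $m(\R)<\infty$, then $\sup\rho_n\to C(m)$ for every $f$. If $m(\R)=\infty$ and $f=e_0$, then $\sup\rho_n=\infty$ for all $n$.
\item[(ii)] If $\int e^{\delta|t|}m(dt)<\infty$ for some $\delta>0$, then $\rho_n\to C(m)$ uniformly for every $f$. If $m$ is finite but has no such moment and $f=1$, then $\inf\rho_n=0$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $C(m)=1$. As $S$ preserves inequalities, $\sup\rho_n$ is nonincreasing and $\inf\rho_n$ is nondecreasing. Schur's test gives $\sup\rho_n\ge1$. For $n\ge1$ and $R>0$, \eqref{eq:lip} gives $\rho_n\le m(\R)$ and
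\begin{equation}\label{eq:split}
f_{n+1}(s)\le\int_{[-R,R]}e^{-|s-t|}f_n(t)\,m(dt)+m(\{|t|>R\})\,f_n(s).
\end{equation}

(i) For $n\ge2$, \eqref{eq:split} implies $\sup\rho_n\le\sup_{[-R,R]}\rho_{n-1}+m(\{|t|>R\})$. If $m$ is finite, apply Theorem \ref{thm:ratio} and let $R\to\infty$.

Now let $f=e_0$, and suppose that $\sup\rho_n=D<\infty$ for some $n$. With $z=1/(2D)$,
\[
G_z(0,s)=\sum_kz^kf_k(s)\le2\sum_{k\le n}z^kf_k(s)\le2^{n+1}G_{z/2}(0,s).
\]
By Lemma \ref{lem:G}(iii), the nonconstant Taylor coefficients of $\log G_z(0,s)$ are nonnegative. The first one is $q_1(0,s)/q_0(0,s)$, which is at least the $m$-measure of the segment joining $0$ and $s$. This measure is therefore at most $(2/z)(n+1)\log2$ for every $s$. So $m$ is finite.

(ii) Decreasing $\delta$, we may assume $\delta=2/k$ for an integer $k$. Let $M=\int e^{\delta|t|}m(dt)$. Then $S(e^{\alpha|\cdot|})\le Me^{(\alpha-\delta)|\cdot|}$ whenever $|\alpha-\delta|\le1$. Starting from $f_n\le f_n(0)e^{|\cdot|}$, we get $f_{n+k}\le M^kf_n(0)e_0$. By Theorem \ref{thm:ratio} and \eqref{eq:lip}, for large $n$,
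\[
f_n(0)e_0\le f_n\le2M^kf_n(0)e_0 .
\]
Now $f_{n+2}-f_{n+1}=S((\rho_n-1)f_n)$ and $e^{-|s-t|}e_0(t)\le e_0(s)$. Hence
\[
\sup|\rho_{n+1}-1|\le\frac{2M^k}{\rho_n(0)}\int|\rho_n-1|\,dm ,
\]
which tends to $0$ by dominated convergence.

Finally, let $m$ be finite and $f=1$. Suppose that $\rho_n\ge\beta>0$ for some $n\ge1$. Choose $R$ with $m(\{|t|>R\})\le\beta/2$. Then \eqref{eq:split} gives $f_n(s)=O(e^{-|s|})$. On the other hand, $f_n\ge(m([i,i+1])/e)^n$ on $[i,i+1]$ for every integer $i$. So $m([i,i+1])=O(e^{-|i|/n})$, and $m$ has an exponential moment.
\end{proof}

\section{Examples}\label{sec:ex}

In all the examples $w=1$. The computations are in Appendix \ref{app:B}.

\begin{example}[The logistic case]\label{ex:logistic}
For $P(x)=(1+e^{-x})^{-1}$, we have $C(p,1)=U_n=4$ and $B_n=4-2/n$. So the factor $4^{1/(n+1)}$ in Theorem 3 cannot be replaced by anything smaller than $2n/(2n-1)$. The two agree at $n=1$.
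\end{example}

\begin{example}[The exponential case]\label{ex:exp}
Let $p(x)=e^{-x}$ on $]0,\infty[$, for which $C(p,1)=4$. It is noted in \cite{GS} that $I_n(\mathrm{id})=[0,\infty[$ for all $n$. By Theorem 4, the corresponding ratios nevertheless tend to $4$ at every point. The starting function $g_*$ gives the exact value at once: $U_0=4$.
\end{example}

\begin{example}[Subbotin and beta distributions]\label{ex:sub}
For $p\propto\exp(-|x|^\alpha/\alpha)$ with $\alpha\ge1$, condition \eqref{eq:T1} holds exactly when $\alpha>2$, and \eqref{eq:T2} never holds. In the Gaussian case $\Li$ is compact, yet all the intervals $I_n(g_0)$ are unbounded for $g_0=\min(P,\bar P)/p$. Every beta distribution satisfies \eqref{eq:T2}, so the intervals computed for this family in \cite{GS} do shrink to $C(p,1)$.
\end{example}

\appendix

\section{Further proofs}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
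The map $\ell$ is a homeomorphism from $]a,b[$ onto $\R$, and $m$ is Radon by (H2). We have
\[
K(x,y)=\sqrt{P\bar P(x)}\sqrt{P\bar P(y)}\;e^{-|\ell(x)-\ell(y)|}.
\]
A change of variable gives the unitarity, the intertwining relation, and $K_{n+1}(x,x)=P\bar P(x)\,q_n(\ell(x),\ell(x))$. The identities for $U_n$ and $B_n$ follow.

That $\Li$ has norm $C(p,w)$ is shown in \cite{GS}. We recall the argument in a form which does not use (H1). If $X,X'$ are independent with density $p$, Tonelli's theorem gives
\[
\Var_p[h]=\tfrac12\E(h(X)-h(X'))^2\le\iint K(x,y)|h'(x)||h'(y)|\,dx\,dy=\int|h'|\,\Li|h'|\,pw ,
\]
with equality for monotone $h$. So $C(p,w)\le C(m)$. Conversely, the norm of $\Li$ is the supremum of its quadratic form over nonnegative, compactly supported unit vectors. By (H2) these are derivatives of bounded monotone functions, so $C(m)\le C(p,w)$.

Finally, let $m$ have a smooth positive density $\dot m$. Set $x(s)=\int_0^s\sqrt{2\dot m}$ and $P(x(s))=(1+e^{-2s})^{-1}$. Then $\ell(x(s))=s$ and $p=2P\bar P/x'$. Hence $(P\bar P/p)\,dx=\frac12x'(s)^2ds=m(ds)$.
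\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:G}]
The function $g=G_z(s,\cdot)$ satisfies
\begin{equation}\label{eq:weak}
\langle g,f\rangle-z\int g\bar f\,dm=\overline{f(s)}\qquad(f\in\HH).
\end{equation}

(i) The equality follows from \eqref{eq:L1} and Tonelli's theorem. Let $z=r$, $\alpha=\sqrt{(1-r)/2}$ and $\chi=\min(e^{\alpha|\cdot-s|},M)$ with $M>1$. Then
\[
\langle g,\chi^2g\rangle=\|\chi g\|^2-\tfrac12\int\chi'^2g^2\ge(1-\alpha^2)\|\chi g\|^2 .
\]
Taking $f=\chi^2g$ in \eqref{eq:weak} and using \eqref{eq:var}, we get $\alpha^2\|\chi g\|^2\le g(s)\le\|\chi g\|$. So $\chi g\le\alpha^{-2}$ pointwise. Letting $M\to\infty$ and integrating, we obtain $\frac12\int g\le\alpha^{-3}\le3(1-r)^{-3/2}$.

(ii) By symmetry we may assume $s\le y\le t$. The function
\[
h=G_z(y,y)G_z(s,\cdot)-G_z(s,y)G_z(y,\cdot)
\]
vanishes at $y$. So $h_+=h1_{[y,\infty[}$ belongs to $\HH$, and it vanishes at $s$ and $y$. By \eqref{eq:weak}, $\|h_+\|^2=z\int|h_+|^2dm$. Since $z\notin[1,\infty[$, \eqref{eq:var} forces $h_+=0$.

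(iii) By \eqref{eq:spec}, $G_z(y,y)\notin\,]-\infty,0]$ for all $y$ and all $z\in\Omega$, and its principal argument lies in $[0,\pi[$ when $\im z>0$. Suppose that $G_z(s,\cdot)$ had a first zero $t>s$. For $y<t$ close to $t$, the right-hand side of (ii) would be nonzero while the left-hand side vanishes. So $G_z(s,t)$ has no zero on the simply connected set $\Omega\times[s,\infty[$. It therefore has a continuous logarithm $\Lambda(z,t)$ with $\Lambda(0,s)=0$, which is holomorphic in $z$ and real for real $z<1$.

Let $\im z>0$, and let $\chi$ be bounded, Lipschitz, nondecreasing and zero on $]-\infty,s]$. Taking $f=\chi g$ in \eqref{eq:weak} and comparing imaginary parts gives
\[
\tfrac12\int\chi'\,\im(g'\bar g)=\im z\int\chi|g|^2dm\ge0 .
\]
Hence $\partial_t\im\Lambda=\im(g'\bar g)/|g|^2\ge0$ a.e.\ on $]s,\infty[$, and $\im\Lambda(z,t)\ge\im\Lambda(z,s)\ge0$.

The function $\zeta\mapsto\Lambda(1/\zeta,t)-\Lambda(0,t)$ is thus holomorphic off $[0,1]$, real on $\R\setminus[0,1]$ and zero at infinity. Its imaginary part is nonpositive in the upper half-plane. By Nevanlinna's representation theorem, it equals $\int(\zeta-\kappa)^{-1}\nu(d\kappa)$ for a finite positive measure $\nu$ on $[0,1]$. Since $\Lambda(0,t)=-|s-t|$, this proves (iii) for $t\ge s$. The case $t<s$ follows by symmetry.
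\end{proof}

\section{Proofs for Section \ref{sec:ex}}\label{app:B}

For $w=1$, the density of $m$ at $\ell(x)$ is $2(P\bar P/p)^2(x)$.

\begin{proof}[Proof of Example \ref{ex:logistic}]
Here $m=2\,ds$, so $S$ is the Fourier multiplier $4/(1+\xi^2)$ and $S1=4$. Moreover $q_n(s,s)=\frac{4^n}\pi\int(1+\xi^2)^{-n-1}d\xi=\binom{2n}n$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:exp}]
The density of $m$ is $2P^2\le2$. Hence $4=C(p,1)\le U_0\le4$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:sub}]
For the Subbotin density, $P\bar P/p\sim|x|^{1-\alpha}$ at infinity, while $(P\bar P)^{-\delta}$ grows faster than any power. The function $\min(P,\bar P)/p$ equals $g_*\,(e_0\circ\ell)$, so Theorem \ref{thm:test}(i) applies to it. For the beta density with parameters $\alpha,\beta$, the integrand in \eqref{eq:T2} is of order $x^{1-\alpha\delta}(1-x)^{1-\beta\delta}$, which is integrable for small $\delta$.
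\end{proof}

\end{document}
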